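\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Nonsymmetric solutions from a wheel with unequal spokes]{Nonsymmetric solutions of a semilinear elliptic equation from a wheel with unequal spokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ao, Musso, Pacard and Wei: the equation
\[
\Delta u-u+u^3=0
\]
has infinitely many finite energy solutions in ${\bf R}^2$ whose symmetry group is trivial. The proof uses one explicit graph, one contraction mapping and one application of Brouwer's theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with real valued entire solutions of
\begin{equation}
\Delta u-u+u^3=0
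\label{eq:nls}
\end{equation}
in ${\bf R}^2$ for which the energy
\[
\mathcal E(u):=\frac12\int_{{\bf R}^2}(|\nabla u|^2+u^2)\,dx-\frac14\int_{{\bf R}^2}u^4\,dx
\]
is finite. They are the profiles of standing waves of the cubic Schr\"odinger and Klein-Gordon equations.

We first recall the two classical facts about (\ref{eq:nls}) on which the proof depends. The first is that there is a positive radial solution $u_0$, strictly decreasing in $r=|x|$, such that
\begin{equation}
\lim_{r\to\infty} r^{1/2}e^{r}u_0(r)\in(0,\infty),
\label{eq:u0}
\end{equation}
see \cite{S,BGK,GNN}. By interior elliptic estimates, each derivative of $u_0$ is $\mathcal O(e^{-|x|})$. The second is that $u_0$ is nondegenerate (\cite{Kw}, \cite[Lemma 2.1]{CGNT}):
\begin{equation}
\{v\in H^2({\bf R}^2)\,:\,\Delta v-v+3u_0^2v=0\}={\rm Span}\,\{\partial_1u_0,\partial_2u_0\}.
\label{eq:ker}
\end{equation}

Every positive finite energy solution is a translate of $u_0$ \cite{GNN,Kw}, and there are infinitely many radial solutions which change sign \cite{S,BGK}. For each $k\geq7$, Musso, Pacard and Wei \cite{MPW} glued copies of $\pm u_0$ into solutions having the symmetries of a regular $k$-gon. The nondegeneracy of these solutions was studied in \cite{AMW}. Ao, Musso, Pacard and Wei \cite[Theorem 1.1]{AMPW} then discovered that infinitely many finite energy solutions have no symmetry at all. We reprove their theorem in the following form, which also excludes isometries sending $u$ to $-u$.

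\begin{theorem}
\label{th:main}
Equation (\ref{eq:nls}) has smooth solutions $u\in H^2({\bf R}^2)$ of arbitrarily large energy such that the identity is the only isometry of ${\bf R}^2$ preserving $|u|$. In particular, it has infinitely many pairwise non congruent finite energy solutions with trivial symmetry group.
\end{theorem}

The proof in \cite{AMPW}, inspired by the work of Kapouleas \cite{Ka} on constant mean curvature surfaces, goes through a theory of flexible and closable networks and of the sub-networks which may replace their vertices. That theory also yields an existence result for general networks, which we do not attempt to recover. No result of \cite{AMPW}, \cite{AMW} or \cite{MPW} is used below. Several of their ideas are, and the next section says which.

\section{Outline of the construction and comments}
\label{se:outline}

We identify ${\bf R}^2$ with ${\bf C}$ and write $\langle z,z'\rangle:=\Re(\bar zz')$. Given points $z_\alpha$ which are far apart and signs $\eta_\alpha=\pm1$, one looks for a solution close to $\sum_\alpha\eta_\alpha u_0(\cdot-z_\alpha)$. A Liapunov-Schmidt reduction turns (\ref{eq:nls}) into equations $F_\alpha=0$, where
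\[
F_\alpha\approx\sum_{\beta\neq\alpha}\eta_\alpha\eta_\beta\,\Upsilon(|z_\beta-z_\alpha|)\,\frac{z_\beta-z_\alpha}{|z_\beta-z_\alpha|}
\]
and $\Upsilon$ is positive and decays exponentially. Thus points of equal sign attract, points of opposite sign repel, and we need an equilibrium.

We place the points on a wheel. Its hub is a small octagon, its rim is a large octagon along which the signs alternate, and eight spokes join the two. This is the configuration of \cite{MPW}, except that our spokes have $L^2,L^2+1,\ldots,L^2+7$ edges, each of length about $L$. These differences destroy every symmetry, yet they are too small to appear in the limit equations as $L\to\infty$.

Two choices make the proof short.

\begin{itemize}
\item[(i)] \emph{The unknowns are the forces carried by the edges, not the positions of the points.} The equilibrium equations are then linear and are solved by inspection. Each force determines the vector spanned by its edge, and what remains is to close the nine faces of the wheel. After rescaling, these nine equations converge uniformly to an invertible linear system, so Brouwer's theorem applies. This replaces the theory of networks and sub-networks, as well as the separate adjustment of the points along each chain. The error terms only need to be small and continuous.

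\item[(ii)] \emph{The number $N$ of points is polynomial in $L$, while the errors are exponentially small.} We can therefore lose powers of $N$ freely, and the reduction can be carried out in $H^2$ without weighted norms or barriers.
\end{itemize}

Besides the wheel, we take from \cite{MPW} the interaction function $\Upsilon$ and the observation that the length scale is determined because $\ln(2\sin\frac\pi k)\neq0$. This observation underlies the notion of closability in \cite{AMPW}. It is pointed out in \cite[Section 5.1]{AMPW} that deforming the wheel gives nonsymmetric networks, and the use of the Pohozaev identity to dispose of the last three equations comes from \cite[Section 9]{AMPW}. Writing balanced forces as differences of vectors attached to faces goes back to Maxwell \cite{Ma}.

Sections~\ref{se:wheel} and~\ref{se:points} contain the finite dimensional part of the proof. Sections~\ref{se:lin} to~\ref{se:proj} contain the reduction, which does not involve the wheel. The two parts are combined in Section~\ref{se:end}. Throughout, $C$ denotes a positive constant independent of all parameters.

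\section{The wheel}
\label{se:wheel}

\subsection{The graph}
Indices $j$ are taken modulo $8$. We set
\[
\xi:=e^{i\pi/4},\qquad \sigma:=2\sin\frac\pi8\in\Big(\frac12,1\Big),\qquad \mu:=-\sigma\ln\sigma>0,\qquad \tau_j:=i\,e^{i\pi/8}\xi^j,
\]
so that
\begin{equation}
\xi^{j+1}-\xi^j=\sigma\tau_j,\qquad \tau_{j-1}-\tau_j=\sigma\xi^j .
\label{eq:tau}
\end{equation}
Let $L$ be a large integer. Put $m_j:=L^2+j$ for $j=0,\ldots,7$, and choose an even integer $n$ with
\[
|n-\sigma L^2-\mu L|\leq1 .
\]
Note that $1<n<L^2$. The oriented graph $\mathscr N$ consists of sixteen vertices $P_j,Q_j$ joined by the following paths, whose interiors are disjoint:
\begin{itemize}
\item the $j$-th \emph{hub edge}, a single edge from $P_j$ to $P_{j+1}$;
\item the $j$-th \emph{spoke}, a path of $m_j$ edges from $P_j$ to $Q_j$;
\item the $j$-th \emph{side}, a path of $n$ edges from $Q_j$ to $Q_{j+1}$.
\end{itemize}
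The total number $N$ of vertices satisfies $L^2\leq N\leq CL^2$. Vertices are denoted by $\alpha,\beta,\gamma$, and $\alpha\sim\beta$ means that $\alpha$ and $\beta$ are adjacent. An edge $b$ goes from $b^-$ to $b^+$. We fix a spanning tree of $\mathscr N$.

Let $\eta_\alpha:=1$ at all vertices of the spokes, end points included, and let $\eta_\alpha=\pm1$ alternate along each side. This is possible since $n$ is even. Then $s_b:=\eta_{b^-}\eta_{b^+}$ equals $-1$ on the sides and $1$ on all other edges.

\subsection{Balanced forces}
Given a complex number $f_b$ for each edge, the resulting force at the vertex $\alpha$ is
\[
(Df)_\alpha:=\sum_{b^-=\alpha}s_bf_b-\sum_{b^+=\alpha}s_bf_b .
\]
There is a linear map $J$ such that, for all $r\in{\bf C}^N$,
\begin{equation}
(DJr)_\alpha=r_\alpha\quad\text{for }\alpha\neq P_0,\qquad \max_b|(Jr)_b|\leq N\max_\alpha|r_\alpha| .
\label{eq:J}
\end{equation}
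Indeed, for each $\alpha$, put $\pm s_br_\alpha$ on the edges $b$ of the path from $\alpha$ to $P_0$ in the tree, with the sign $+$ when the path follows the orientation of $b$. Then sum over $\alpha$.

Our parameters are
\[
X=(y_1,\ldots,y_7,p,t,\lambda)\in{\bf C}^7\times{\bf C}\times{\bf R}\times{\bf R}={\bf R}^{18},\qquad |X|\leq\frac1{100}.
\]
We set $y_0:=0$, $\ell:=(1+\lambda)L$ and $q_j:=\tau_j+y_j/\ell$, and we define
\[
f^X_b:=\left\{
\begin{array}{ll}
q_j+p/\ell&\text{on the $j$-th hub edge},\\[1mm]
q_{j-1}-q_j+i\,t\,\delta_{j0}/\ell&\text{on the $j$-th spoke},\\[1mm]
q_j&\text{on the $j$-th side},
\end{array}\right.
\]
where $\delta_{j0}$ is the Kronecker symbol. At each vertex, all terms of $Df^X$ cancel except those containing $t$. Hence
\begin{equation}
(Df^X)_\alpha=0\quad\text{for }\alpha\notin\{P_0,Q_0\},\qquad (Df^X)_{Q_0}=-i\,t/\ell .
\label{eq:bal}
\end{equation}

\section{Construction of the configuration of points}
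\label{se:points}

\subsection{The interaction function}
The convolution $\Psi:=u_0*u_0^3$ is radial, and we define $\Upsilon(s):=-\Psi'(s)$. By (\ref{eq:u0}), the quotient $u_0(s-x)/u_0(s)$ is bounded by $Ce^{2|x|}$ and tends to $e^{x_1}$ as $s\to+\infty$. For $k=1,2$, dominated convergence gives
\[
\frac{\Psi^{(k)}(s)}{u_0(s)}=\int\frac{u_0(s-x)}{u_0(s)}\,\partial_1^k(u_0^3)(x)\,dx\longrightarrow(-1)^k\int e^{x_1}u_0^3\,dx .
\]
Therefore
\begin{equation}
\lim_{s\to\infty}s^{1/2}e^s\,\Upsilon(s)\in(0,\infty),\qquad \lim_{s\to\infty}(\ln\Upsilon)'(s)=-1 .
\label{eq:ups}
\end{equation}
In particular $\Upsilon$ decreases strictly to $0$ on some half line $[s_0,\infty)$. For $\ell$ large and $f\in{\bf C}$ with $\frac12\leq|f|\leq2$, there is thus a unique $w=V_\ell(f)\in{\bf C}$ such that $|w|\geq s_0$ and
\begin{equation}
\Upsilon(|w|)\,\frac{w}{|w|}=\Upsilon(\ell)\,f .
\label{eq:V}
\end{equation}
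It depends continuously on $(\ell,f)$ and has the direction of $f$. By (\ref{eq:ups}) and the mean value theorem, its length is $\ell-\ln|f|+o(1)$. Consequently, if $|{\bf e}|=1$ and $a\in\{\sigma,1\}$, then
\begin{equation}
V_\ell\Big(a\,{\bf e}+\frac h\ell\Big)=\Big(\ell-\ln a+\frac ia\,\langle h,i{\bf e}\rangle\Big)\,{\bf e}+o(1)
\label{eq:Vexp}
\end{equation}
as $\ell\to\infty$, uniformly for $h$ in bounded subsets of ${\bf C}$.

\subsection{Closing the faces}
We allow a small correction $g_b\in{\bf C}$ to the force on each edge. The full set of unknowns is the compact convex set
\[
\mathscr K:=\Big\{(X,g)\,:\,|X|\leq\tfrac1{100},\quad\max_b|g_b|\leq L^{-2}\Big\}.
\]
For $(X,g)\in\mathscr K$, let $w_b:=V_\ell(f^X_b+g_b)$. We define $z=z(X,g)\in{\bf C}^N$ by requiring that $z_{P_0}=\ell/\sigma$ and that
\begin{equation}
z_{b^+}-z_{b^-}=w_b
\label{eq:edge}
\end{equation}
for the edges of the spanning tree. Let $W^{\rm hub}_j$, $W^{\rm sp}_j$ and $W^{\rm side}_j$ be the sums of the $w_b$ over the $j$-th hub edge, spoke and side, and put
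\[
\mathscr P(X,g):=\bigg(\sum_jW^{\rm hub}_j,\ \Big(\frac{W^{\rm hub}_j+W^{\rm sp}_{j+1}-W^{\rm side}_j-W^{\rm sp}_j}{L^2\,\tau_j}\Big)_{j=0,\ldots,7}\bigg)\in{\bf C}^9 .
\]
Both $z$ and $\mathscr P$ are continuous on $\mathscr K$. The hub and the eight cycles $P_jP_{j+1}Q_{j+1}Q_j$ generate all cycles of $\mathscr N$. So if $\mathscr P(X,g)=0$, then (\ref{eq:edge}) holds for every edge.

\begin{lemma}
\label{le:close}
There is an ${\bf R}$-linear isomorphism $\Lambda:{\bf R}^{18}\to{\bf C}^9$, independent of $L$, such that $\mathscr P(X,g)=\Lambda X+o(1)$ as $L\to\infty$, uniformly on $\mathscr K$.
\end{lemma}

\begin{proof}
Consider the real linear functions of $X$ given by
\[
\varphi_j:=\langle y_j,i\tau_j\rangle,\qquad \theta_j:=\frac1\sigma\Big(\langle y_{j-1}-y_j,i\xi^j\rangle+t\,\delta_{j0}\Big).
\]
Since $\ell g_b=o(1)$, it follows from (\ref{eq:tau}) and (\ref{eq:Vexp}) that, uniformly in $b$,
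\begin{equation}
w_b=o(1)+\left\{
\begin{array}{ll}
(\ell+i\varphi_j+i\langle p,i\tau_j\rangle)\,\tau_j&\text{on the $j$-th hub edge},\\[1mm]
(\ell-\ln\sigma+i\theta_j)\,\xi^j&\text{on the $j$-th spoke},\\[1mm]
(\ell+i\varphi_j)\,\tau_j&\text{on the $j$-th side}.
\end{array}\right.
\label{eq:w}
\end{equation}
Now $m_j/L^2=1+\mathcal O(L^{-2})$ and $n/L^2=\sigma+\mu/L+\mathcal O(L^{-2})$. Hence $L^{-2}W_j^{\rm hub}=o(1)$ and
\begin{align*}
L^{-2}\,(W^{\rm sp}_{j+1}-W^{\rm sp}_j)&=(\sigma\ell+\mu)\,\tau_j+i\theta_{j+1}\xi^{j+1}-i\theta_j\xi^j+o(1),\\
L^{-2}\,W^{\rm side}_j&=\big(\sigma\ell+\mu(1+\lambda)+i\sigma\varphi_j\big)\,\tau_j+o(1).
\end{align*}
As $\sum_j\tau_j=0$, the expansion holds with
\[
\Lambda X:=\bigg(\sum_j\big(\varphi_j+\langle p,i\tau_j\rangle\big)\,i\tau_j,\ \Big(\theta_{j+1}e^{i\pi/8}-\theta_je^{-i\pi/8}-i\sigma\varphi_j-\mu\lambda\Big)_{j=0,\ldots,7}\bigg).
\]

It remains to show that $\Lambda$ is injective. Suppose that $\Lambda X=0$. The real and imaginary parts of the last eight components give
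\[
(\theta_{j+1}-\theta_j)\cos\frac\pi8=\mu\lambda,\qquad \theta_j+\theta_{j+1}=2\varphi_j .
\]
Summing the first equation over $j$ yields $\lambda=0$. So all the $\theta_j$ and $\varphi_j$ have the same value, which is $\varphi_0=0$. Thus $y_j=r_j\tau_j$ with $r_j\in{\bf R}$, and $\theta_j=0$ reads
\[
(r_{j-1}-r_j)\cos\frac\pi8+t\,\delta_{j0}=0 .
\]
Summing over $j$ yields $t=0$, and then $r_j=r_0=0$ for all $j$. Finally, the scalar product of the first component of $\Lambda X$ with $p$ is $\sum_j\langle p,i\tau_j\rangle^2$, so $p=0$.
\end{proof}

\subsection{Closest neighbors}
Once the faces are closed, the closest pairs of points are exactly the edges of $\mathscr N$.

\begin{lemma}
\label{le:sep}
Let $L$ be large, and let $(X,g)\in\mathscr K$ satisfy $\mathscr P(X,g)=0$. Then, for $\alpha\neq\beta$,
\[
0.98\,L\leq|z_\alpha-z_\beta|\leq1.02\,L\quad\text{if }\alpha\sim\beta,\qquad |z_\alpha-z_\beta|\geq1.05\,L\quad\text{otherwise}.
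\]
\end{lemma}

\begin{proof}
By (\ref{eq:edge}) and (\ref{eq:w}), each edge spans the vector $\ell\xi^j+\mathcal O(1)$ or $\ell\tau_j+\mathcal O(1)$. This proves the first claim and shows that
\begin{equation}
z_{P_j}=\ell\,\xi^j/\sigma+\mathcal O(1).
\label{eq:hub}
\end{equation}
For non adjacent vertices it suffices to prove that $|z_\alpha-z_\beta|\geq1.1\,\ell$. We use the inequality
\begin{equation}
|a\,{\bf e}-a'{\bf e}'|\geq\frac{a+a'}2\,|{\bf e}-{\bf e}'|\qquad(a,a'\geq0,\ |{\bf e}|=|{\bf e}'|=1),
\label{eq:cone}
\end{equation}
obtained by taking the scalar product with ${\bf e}-{\bf e}'$. Call the spokes and the sides, end points included, \emph{chains}. Every vertex lies on a chain, and there are four cases.

(a) The vertices lie on the same chain, $k\geq2$ edges apart. Their distance is then $k(\ell+\mathcal O(1))$.

(b) They lie on two chains meeting at $Q_j$, at $k\geq1$ and $k'\geq1$ edges from $Q_j$. Then $z_\alpha-z_\beta=\ell(k{\bf e}-k'{\bf e}')+\mathcal O(k+k')$, where ${\bf e},{\bf e}'$ are two of the vectors $-\xi^j,\tau_j,-\tau_{j-1}$. These make angles of at least $3\pi/8$ with one another. By (\ref{eq:cone}), the distance is at least $2\sin(3\pi/16)\,(\ell-C)$, and $2\sin(3\pi/16)>1.11$.

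(c) They lie on spokes $j\neq j'$, at $k$ and $k'$ edges from the hub. Put $a:=k+1/\sigma$ and $a':=k'+1/\sigma$. By (\ref{eq:hub}), $z_\alpha-z_\beta=\ell(a\xi^j-a'\xi^{j'})+\mathcal O(a+a')$, so the distance is at least
\[
\Big(1+\frac\sigma2(k+k')\Big)\,\frac{|\xi^j-\xi^{j'}|}\sigma\,(\ell-C).
\]
If $j'=j\pm1$, then $k+k'\geq1$ and the first factor exceeds $5/4$. Otherwise the second factor exceeds $\sqrt2$.

(d) One vertex lies on a side and the other on a chain which does not meet that side. After division by $\ell L^2$, the $j$-th spoke and the $j$-th side lie within $o(1)$ of the segments $[0,\xi^j]$ and $[\xi^j,\xi^{j+1}]$. The two segments concerned are disjoint, so the distance is at least $\ell L^2/C$.
\end{proof}

\section{Linear analysis}
\label{se:lin}

In this section and the next two, $d$ is larger than some absolute constant. We consider arbitrary signs $\eta_\alpha$ and arbitrary configurations $z\in{\bf C}^N$ such that
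\begin{equation}
N\leq d^3,\qquad |z_\alpha-z_\beta|\geq d\quad\text{for }\alpha\neq\beta .
\label{eq:d}
\end{equation}
We write
\[
u_\alpha:=\eta_\alpha u_0(\cdot-z_\alpha),\qquad\tilde u:=\sum_\alpha u_\alpha,\qquad\omega_\alpha:=e^{-|\cdot-z_\alpha|},\qquad\kappa:=\int(\partial_1u_0)^2\,dx .
\]
Then $|u_\alpha|+|\nabla u_\alpha|\leq C\omega_\alpha$ and, by the triangle inequality,
\begin{equation}
\omega_\alpha\,\omega_\beta\leq e^{-9d/10}\,\omega_\alpha^{1/10}\qquad\text{for }\alpha\neq\beta .
\label{eq:pair}
\end{equation}
The orthogonal projection of $L^2$ onto ${\rm Span}\,\{\partial_1u_\alpha,\partial_2u_\alpha\}$ is
\[
\Pi_\alpha v:=\frac1\kappa\Big\langle\int v\,\nabla u_\alpha\,dx,\nabla u_\alpha\Big\rangle .
\]
Following a classical device of E.~Schmidt, we remove the approximate kernel by adding these projections to the operator. That is, we set
\[
K_\alpha:=3u_\alpha^2+\Pi_\alpha,\qquad A:=1-\Delta-\sum_\alpha K_\alpha .
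\]
As in multiple scattering theory, the inverse of $A$ is built from the inverses for a single center.

\begin{lemma}
\label{le:lin}
The operator $A:H^2\to L^2$ is invertible, and $\|A^{-1}\|\leq CN$.
\end{lemma}

\begin{proof}
Suppose that $(\Delta-1+3u_\alpha^2)v+\Pi_\alpha v=0$ with $v\in H^2$. The two terms are orthogonal, so both vanish, and (\ref{eq:ker}) gives $v=0$. Since $K_\alpha:H^2\to L^2$ is compact, $1-\Delta-K_\alpha$ is invertible. Put $G:=(1-\Delta)^{-1}$ and $T_\alpha:=K_\alpha G$. Then $I-T_\alpha$ is invertible on $L^2$. By translation invariance, the norms of $T_\alpha$ and $(I-T_\alpha)^{-1}$ are absolute constants.

The operator $G$ is the convolution with a positive function $\mathcal G$ which has a logarithmic singularity at $0$ and is $\mathcal O(e^{-|x|})$ at infinity. For $\alpha\neq\beta$, the kernel of $\omega_\alpha^{1/2}G\,\omega_\beta^{1/2}$ is at most $e^{-d/2}e^{|x-x'|/2}\mathcal G(x-x')$. By Young's inequality, this operator has norm at most $Ce^{-d/2}$ on $L^2$. Moreover $K_\alpha=\omega_\alpha^{1/2}B_\alpha\,\omega_\alpha^{1/2}$ with $\|B_\alpha\|_{L^2\to L^2}\leq C$. Therefore
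\[
\|T_\alpha T_\beta\|\leq Ce^{-d/2}\qquad\text{for }\alpha\neq\beta .
\]
Let $S_\alpha:=T_\alpha(I-T_\alpha)^{-1}=(I-T_\alpha)^{-1}T_\alpha$ and $S:=I+\sum_\alpha S_\alpha$. Since $AG=I-\sum_\alpha T_\alpha$, we have
\[
(AG)\,S=I-\sum_{\alpha\neq\beta}T_\alpha S_\beta,\qquad S\,(AG)=I-\sum_{\alpha\neq\beta}S_\alpha T_\beta .
\]
Both sums have norm at most $CN^2e^{-d/2}\leq\frac12$. So $AG$ is invertible on $L^2$, and its inverse has norm at most $2\|S\|\leq CN$.
\end{proof}

\section{Correction of the approximate solution}
\label{se:nonlin}

We now solve (\ref{eq:nls}) up to a linear combination of the derivatives of the $u_\alpha$. Let $\varepsilon:=e^{-4d/5}$ and
\[
E:=\tilde u^3-\sum_\alpha u_\alpha^3,\qquad M(v):=3\Big(\tilde u^2-\sum_\alpha u_\alpha^2\Big)v+3\tilde u\,v^2+v^3 .
\]

\begin{proposition}
\label{pr:red}
Under assumption (\ref{eq:d}), the equation
\begin{equation}
Av=E+M(v)
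\label{eq:v}
\end{equation}
has a unique solution with $\|v\|_{H^2}\leq\varepsilon$. The vectors $F_\alpha:=\int v\,\nabla u_\alpha\,dx$ depend continuously on $z$, and $u:=\tilde u+v$ satisfies
\begin{equation}
\Delta u-u+u^3=-\frac1\kappa\sum_\alpha\langle F_\alpha,\nabla u_\alpha\rangle .
\label{eq:red}
\end{equation}
\end{proposition}

\begin{proof}
Each monomial in $E$ and in $\tilde u^2-\sum u_\alpha^2$ contains two different indices. By (\ref{eq:pair}),
\[
\|E\|_{L^2}+\Big\|\tilde u^2-\sum_\alpha u_\alpha^2\Big\|_{L^\infty}\leq CN^3e^{-9d/10}.
\]
Also $|\tilde u|\leq CN$ and $H^2\subset L^\infty$. So, on the closed ball of radius $\varepsilon$ in $H^2$, the map $M$ is $CN\varepsilon$-Lipschitz with values in $L^2$, and $M(0)=0$. By Lemma~\ref{le:lin}, the map $v\mapsto A^{-1}(E+M(v))$ is $CN^2\varepsilon$-Lipschitz on this ball and is bounded there by $CN^4e^{-9d/10}+CN^2\varepsilon^2\leq\varepsilon$. It is thus a contraction of the ball, uniformly in $z$. It depends continuously on $z$, hence so does its fixed point. Finally,
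\[
\Delta u-u+u^3=-Av+E+M(v)-\sum_\alpha\Pi_\alpha v,
\]
which gives (\ref{eq:red}).
\end{proof}

\section{The projected equations}
\label{se:proj}

We first justify the expansion announced in Section~\ref{se:outline}.

\begin{lemma}
\label{le:force}
For every $\alpha$,
\[
\bigg|F_\alpha-\sum_{\beta\neq\alpha}\eta_\alpha\eta_\beta\,\Upsilon(|z_\beta-z_\alpha|)\,\frac{z_\beta-z_\alpha}{|z_\beta-z_\alpha|}\bigg|\leq e^{-3d/2}.
\]
\end{lemma}

\begin{proof}
We have $A\nabla u_\alpha=-\nabla u_\alpha-\sum_{\beta\neq\alpha}K_\beta\nabla u_\alpha$, and $\|K_\beta\nabla u_\alpha\|_{L^2}\leq C\varepsilon$ for $\beta\neq\alpha$ by (\ref{eq:pair}). We integrate (\ref{eq:v}) against $\nabla u_\alpha$. Since $A$ is symmetric and $\|M(v)\|_{L^2}\leq CN\varepsilon^2$, we get
\[
F_\alpha=-\int E\,\nabla u_\alpha\,dx+\mathcal O(N\varepsilon^2).
\]
The integral is the sum of the terms $\int u_{\beta_1}u_{\beta_2}u_{\beta_3}\nabla u_\alpha\,dx$ in which $\beta_1,\beta_2,\beta_3$ are not all equal. The terms in which two of these indices equal $\alpha$ add up to
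\[
\sum_{\beta\neq\alpha}\int u_\beta\,\nabla(u_\alpha^3)\,dx=\sum_{\beta\neq\alpha}\eta_\alpha\eta_\beta\,\nabla\Psi(z_\beta-z_\alpha),
\]
and $\nabla\Psi(w)=-\Upsilon(|w|)\,w/|w|$. In every other term, no value occurs more than twice among $\alpha,\beta_1,\beta_2,\beta_3$. These four indices can then be split into two pairs, each made of two different indices. By (\ref{eq:pair}) and the Cauchy-Schwarz inequality, such a term is $\mathcal O(\varepsilon^2)$. The total error is at most $CN^3e^{-8d/5}\leq e^{-3d/2}$.
\end{proof}

Because (\ref{eq:nls}) is invariant under rigid motions, three of the $2N$ real equations $F_\alpha=0$ follow from the others.

\begin{lemma}
\label{le:poh}
Let $\alpha\neq\beta$. Assume that $F_\gamma=0$ for all $\gamma\notin\{\alpha,\beta\}$ and that
\[
|\langle F_\beta,z_\beta-z_\alpha\rangle|\leq\tfrac12\,|F_\beta|\,|z_\beta-z_\alpha| .
\]
Then $F_\alpha=F_\beta=0$.
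\end{lemma}

\begin{proof}
Let $\Xi$ be one of the three Killing fields $1$, $i$ and $i(x-z_\alpha)/|z_\beta-z_\alpha|$. Then
\[
(\Delta u-u+u^3)\,\langle\Xi,\nabla u\rangle={\rm div}\Big(\langle\Xi,\nabla u\rangle\nabla u-\Big(\frac{|\nabla u|^2+u^2}2-\frac{u^4}4\Big)\Xi\Big).
\]
Integrate against $\chi(x/r)$, where $\chi\in C_c^\infty$ equals $1$ on the unit disc, and let $r\to\infty$. The right hand side contributes $0$ in the limit, because $u\in H^2$ and $\Xi$ grows at most linearly. By (\ref{eq:red}),
\[
\sum_{\gamma\in\{\alpha,\beta\}}\int\langle F_\gamma,\nabla u_\gamma\rangle\,\langle\Xi,\nabla u\rangle\,dx=0 .
\]
For $\gamma\in\{\alpha,\beta\}$ we have $|\Xi(x)|\leq1+|x-z_\gamma|$. By (\ref{eq:pair}) and the bound on $v$, replacing $u$ by $u_\gamma$ changes the corresponding integral by $\mathcal O(N\varepsilon|F_\gamma|)$. Moreover $\langle\Xi,\nabla u_\gamma\rangle=\langle\Xi(z_\gamma),\nabla u_\gamma\rangle$, since $u_\gamma$ is radial about $z_\gamma$. Hence
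\[
\big|\langle F_\alpha,\Xi(z_\alpha)\rangle+\langle F_\beta,\Xi(z_\beta)\rangle\big|\leq CN\varepsilon\,(|F_\alpha|+|F_\beta|).
\]
The first two fields give a bound for $|F_\alpha+F_\beta|$. For the third field, the left hand side is at least $\frac12|F_\beta|$ by assumption. Thus $|F_\alpha|+|F_\beta|\leq CN\varepsilon\,(|F_\alpha|+|F_\beta|)$, and $CN\varepsilon<1$.
\end{proof}

\section{The existence of infinitely many nonsymmetric solutions}
\label{se:end}

We now prove Theorem~\ref{th:main}. Let $L$ be large, take the graph and the signs of Section~\ref{se:wheel}, and set $d:=0.9\,L$, so that $N\leq d^3$.

\subsection{Existence}
Let $\mathscr A\subset{\bf C}^N$ be the closed set of configurations such that $|z_\alpha-z_\beta|\geq d$ for adjacent vertices and $|z_\alpha-z_\beta|\geq1.05\,L$ for all other pairs $\alpha\neq\beta$. For $z\in\mathscr A$, Proposition~\ref{pr:red}, Lemma~\ref{le:force} and (\ref{eq:ups}) give
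\begin{equation}
F_\alpha=\sum_{\beta\sim\alpha}\eta_\alpha\eta_\beta\,\Upsilon(|z_\beta-z_\alpha|)\,\frac{z_\beta-z_\alpha}{|z_\beta-z_\alpha|}+\rho_\alpha(z),
\label{eq:rho}
\end{equation}
where $\rho_\alpha$ is continuous and
\[
|\rho_\alpha|\leq e^{-1.35L}+CNe^{-1.05L}\leq e^{-1.04L}.
\]
The configuration $z(X,g)$ need not lie in $\mathscr A$ when the faces are not closed. We therefore use Tietze's theorem to extend each $\rho_\alpha$ to a continuous function on ${\bf C}^N$ bounded by $e^{-1.04L}$.

Recall that $\ell=(1+\lambda)L$, and consider the continuous map defined on $\mathscr K$ by
\[
(X,g)\longmapsto\Big(X-\Lambda^{-1}\mathscr P(X,g),\ -\frac1{\Upsilon(\ell)}\,J\rho\big(z(X,g)\big)\Big).
\]
Its first component is $o(1)$ by Lemma~\ref{le:close}. Since $\Upsilon(\ell)\geq e^{-1.02L}$, the entries of its second component are at most $Ne^{-0.02L}\leq L^{-2}$ by (\ref{eq:J}). So it maps $\mathscr K$ into itself and, by Brouwer's theorem, has a fixed point $(X,g)$.

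At this point $\mathscr P(X,g)=0$. Hence (\ref{eq:edge}) holds for every edge, and $z=z(X,g)$ belongs to $\mathscr A$ by Lemma~\ref{le:sep}. Let $u=\tilde u+v$ be the function which Proposition~\ref{pr:red} associates with $z$. By (\ref{eq:rho}), (\ref{eq:V}) and (\ref{eq:J}), we have for all $\alpha\neq P_0$
\[
F_\alpha=\Upsilon(\ell)\,(Df^X+Dg)_\alpha+\rho_\alpha(z)=\Upsilon(\ell)\,(Df^X)_\alpha .
\]
In view of (\ref{eq:bal}), $F_\alpha=0$ for $\alpha\notin\{P_0,Q_0\}$, and $F_{Q_0}$ is purely imaginary. On the other hand, $z_{Q_0}-z_{P_0}=m_0(\ell+\mathcal O(1))$ has argument $\mathcal O(1/L)$. Lemma~\ref{le:poh} then shows that all the $F_\alpha$ vanish.

Thus $u\in H^2$ solves (\ref{eq:nls}). It has finite energy, and it is smooth by elliptic regularity.

\subsection{Energy}
Let $Z$ be the set of the points $z_\alpha$. Any $x\in{\bf C}$ is at distance at least $d/2$ from all points of $Z$ except possibly the closest one. Since $\|v\|_{L^\infty}\leq C\varepsilon$, it follows that
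\begin{equation}
|u(x)|=u_0\big({\rm dist}(x,Z)\big)+o(1)
\label{eq:shape}
\end{equation}
as $L\to\infty$, uniformly in $x$. Multiplying (\ref{eq:nls}) by $u$ and integrating, we obtain
\[
\mathcal E(u)=\frac14\int u^4\,dx\geq\frac NC\geq\frac{L^2}C .
\]
So the energy tends to infinity with $L$.

\subsection{Absence of symmetry}
Let $\Gamma$ be the group of isometries preserving $|u|$, and let $R\in\Gamma$. Take $L$ so large that the error in (\ref{eq:shape}) is less than $\frac12(u_0(0)-u_0(1))$. Since $|u(Rz_\alpha)|=|u(z_\alpha)|$, each point $Rz_\alpha$ lies within distance $1$ of some point $z_{\pi(\alpha)}$. The map $\pi$ changes mutual distances by at most $2$. By Lemma~\ref{le:sep}, it is injective and preserves adjacency, so it is an automorphism of the unoriented graph $\mathscr N$.

Such an automorphism permutes the vertices $P_j,Q_j$ of degree three. It also permutes the twenty-four paths joining them, and preserves their numbers of edges. The $j$-th spoke is the only one of these paths with $m_j$ edges, so it is mapped to itself. Of its two end points, only $P_j$ is adjacent to a vertex of degree three. Hence $\pi(P_j)=P_j$.

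We have shown that the orbit $\Gamma z_{P_j}$ lies in the closed unit disc centered at $z_{P_j}$. The center $c_j$ of the smallest closed disc containing this orbit is fixed by $\Gamma$ and satisfies $|c_j-z_{P_j}|\leq1$. By (\ref{eq:hub}), the points $c_0,c_1,c_2$ are not collinear. An isometry of the plane fixing three non collinear points is the identity, so $\Gamma$ is trivial. This proves Theorem~\ref{th:main}. \qed

\end{document}
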